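\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\etal}{{\em et al.\ }}
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\anc}{\mathrm{anc}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\route}{\mbox{\bf Route}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\par\noindent{\bf Proof:~}}{\hfill\rule{4pt}{8pt}\par\medskip}

\begin{document}

\title{Deterministic Name-Independent Routing with Stretch $4k-5+\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A name-independent routing scheme delivers messages in a network whose nodes keep their original names, so that the address of a message says nothing about where its destination is.

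We study such schemes for weighted undirected graphs, with routing tables of average size $\Ot(n^{1/k})$.
For every $k\ge 2$ and every fixed $\eps>0$ we give a scheme with deterministic routing and stretch $4k-5+\eps$.
This improves the stretch of about $5.77k$ due to Chechik, Kadria, Lifshitz and Roditty [2026], who reached $4k-5$ only in expectation.
We also prove that $4k-5$ is optimal among all schemes that locate the destination by walking to an explicit record of it.
\end{abstract}

%==========================================================================
\section{Introduction}

Delivering messages along short paths is one of the basic tasks of a communication network.
It is easy if every node stores an entry for every destination, but tables of that size are impractical in large networks.
Compact routing asks how much longer the routes must become when the tables are small.

A routing scheme assigns a table to every node of a weighted undirected graph $G=(V,E)$ with $n$ nodes.
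A node that holds a message chooses an outgoing edge using only its table and a short header, which it may rewrite.
The scheme has {\em stretch} $\sigma$ if the route from any node $s$ to any node $t$ has length at most $\sigma\cdot\dist(s,t)$.
In a {\em labeled} scheme the designer chooses the addresses of the nodes and can encode their locations in them.
In a {\em name-independent} scheme the addresses are arbitrary names fixed in advance, and the destination must first be found.
The space of a scheme is measured either by its largest table or by the average size of a table.

Peleg and Upfal \cite{PU89} gave a labeled scheme for unweighted graphs with stretch $O(k)$ and average table size $\Ot(n^{1/k})$.
Thorup and Zwick \cite{TZ01} obtained stretch $4k-5$ for weighted graphs, with $\Ot(n^{1/k})$ space at every node.
The leading constant for labeled schemes was later reduced in \cite{Ch13,KR25,CKLR26}.

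Name-independent schemes have been harder to come by.
Awerbuch \etal \cite{ABLP90} gave a scheme with tables of size $\Ot(n^{1/k})$ and stretch exponential in $k$.
Awerbuch and Peleg \cite{AP92} reduced the stretch to $O(k^2)$, and Abraham, Gavoille and Malkhi \cite{AGM04} reduced it to $O(k)$, with a large hidden constant.
In both of these results the tables also grow with the logarithm of the aspect ratio, a dependence that was removed in \cite{AGM06}.
For $k=2$, Abraham \etal \cite{AGMNT08} obtained the optimal stretch $3$.

Recently Chechik, Kadria, Lifshitz and Roditty \cite{CKLR26} improved the constants considerably.
For average table size $\Ot(n^{1/k})$ they gave a name-independent scheme in which the source flips coins and the {\em expected} stretch is $4k-5$.
With deterministic routing, so that the bound holds for every message, their stretch is
\[
1+\frac{4}{2^{1/(k-1)}-1}\approx 5.77k .
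\]
When every single table must have size $\Ot(n^{1/k})$, they obtained deterministic stretch of about $11.54k$ for unweighted graphs and about $25.6k$ for weighted graphs of polynomial aspect ratio.

In this paper we close the gap between deterministic and randomized routing with average storage, up to an arbitrarily small additive term.

\begin{theorem}
\label{thm:main}
Let $2\le k\le\log n$ and $0<\eps\le 1$.
Every connected undirected graph with $n$ nodes and positive edge weights has a name-independent routing scheme with deterministic routing, stretch $4k-5+\eps$, headers of $O(\log n)$ words, and tables of total size $O(\eps^{-1}k^7n^{1+1/k}\log^4 n)$ words.
If the weights are integers bounded by $W$, the scheme can be constructed in expected time polynomial in $n$, $W$ and $1/\eps$.
\end{theorem}

The size of the tables does not depend on the weights.
Our scheme is a {\em rendezvous scheme}: each node leaves records of itself at some other nodes, and a message follows a walk that does not depend on the location of its destination until it reaches a suitable record.
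The same is true of any scheme that visits pivots of the source and looks the name up in their clusters.
For this class, defined formally in Section~\ref{sec:lower}, we prove a matching lower bound.

\begin{theorem}
\label{thm:lower}
Fix an integer $k\ge1$ and a real $\sigma<4k-1$.
For infinitely many $n$ there is a weighted graph with $n$ nodes on which every rendezvous scheme with stretch $\sigma$, or even expected stretch $\sigma$, needs $\Omega(n^{1+1/k}/\log^2 n)$ records.
\end{theorem}

With $k-1$ in place of $k$, this says that a rendezvous scheme with stretch below $4k-5$ needs nearly $n^{1+1/(k-1)}$ records.
The two theorems therefore determine the tradeoff for rendezvous schemes, up to $\eps$ and polylogarithmic factors.
The lower bound uses no girth conjecture, but it does not cover schemes whose tables encode the names in arbitrary ways.
We also do not improve the bounds for the largest table.

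A source that does not know the distance to its destination has to try several places, and in \cite{CKLR26} the trips that fail add to the stretch.
We give each source a single walk that serves all distances at once, so nothing is spent on failed trips.
The stops of the walks are chosen by minimizing a facility location objective, in which each source pays the sum of its arrival times at its stops.
If too many different stops served the neighborhood of one destination, we could promote a random sample of them by one level and lower the objective.

Several ingredients come from earlier work.
The sampled hierarchy and the routing on trees are those of Thorup and Zwick \cite{TZ01,TZ05}, and our special treatment of the first level is modeled on their step from $4k-3$ to $4k-5$.
Looking up the name at the roots of trees follows \cite{KR25,CKLR26}, and rendezvous schemes are close to the regional matchings of Awerbuch and Peleg \cite{AP95}.
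Multi-level facility location and local search for facility location are well studied; see \cite{GMM00,KPR00}.
Serving a fraction of the nodes and repeating on the rest is a standard device, used for example by Mendel and Naor \cite{MN07}.

%---------------------------------------
\subsection{Preliminaries}

Logarithms are to base $2$, and a word has $O(\log n)$ bits.
Each name fits in a word, and the port numbers at every node are fixed in advance.
Ties between nodes are broken by one fixed order of $V$.
All trees are rooted subgraphs of $G$, and $\depth_T(v)$ is the length of the path in $T$ from the root to $v$.

We use the following tree routing scheme.

\begin{lemma}[Thorup and Zwick \cite{TZ01}]
\label{lem:tree}
The nodes of a tree with at most $n$ nodes and fixed ports can be given labels of $O(\log^2 n)$ bits, such that the labels of any two distinct nodes $u,v$ determine the port at $u$ of the first edge on the tree path to $v$.
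\end{lemma}

We also use a sampled hierarchy as in \cite{TZ05}, in the following form.

\begin{lemma}
\label{lem:sample}
Let $2\le k\le\log n$, let $S\subseteq V$ have $m\ge1$ nodes, and let $b=m^{1/k}$.
There are nonempty sets $S\supseteq A_1\supseteq\cdots\supseteq A_{k-1}$ such that, writing $r_j(v)=\dist(v,A_j)$, for all $1\le j\le k-1$ and $v\in V$,
\[
|A_j|\le \frac{25k^2m\log n}{b^j}
\qquad\mbox{and}\qquad
\bigl|\{s\in S\mid \dist(s,v)<r_j(v)\}\bigr|\le\frac{b^j}{8k^2}.
\]
\end{lemma}
\begin{proof}
Order $S$ at random, and let $A_j$ consist of the first $\min\{m,\lceil 24k^2m\log n/b^j\rceil\}$ nodes.
The first bound holds since $b^j\le m$.
The second holds for $v$ and $j$ whenever $A_j$ contains one of the $\lfloor b^j/(8k^2)\rfloor+1$ nodes of $S$ nearest to $v$.
This fails with probability at most $e^{-3\log n}\le n^{-3}$, so all the bounds hold together with probability at least $1/2$.
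\end{proof}

%==========================================================================
\section{Routing Scheme with Stretch $4k-5+\eps$}

We use the parameters
\[
\alpha=2k-3+\frac{\eps}{2},\qquad
\gamma=\frac{\eps}{4k},\qquad
M=\frac{12k}{\gamma},\qquad
B=\bigl\lceil 420k^4M\,n^{1/k}\log^2 n\bigr\rceil .
\]
Since $\alpha\le 2k$, we have $(2k-3)/\alpha\le1-\gamma$.

A {\em chain} from $s$ is a sequence $y=(y_0,y_1,\ldots,y_{k-1})$ of nodes, not necessarily distinct, with $y_0=s$.
Its {\em arrival times} are $\tau_0(y)=0$ and $\tau_j(y)=\tau_{j-1}(y)+\dist(y_{j-1},y_j)$ for $1\le j\le k-1$, and we set $\tau_k(y)=\infty$.
Its {\em cost} is
\[
\cost(y)=\sum_{j=1}^{k-1}\tau_j(y)=\sum_{j=1}^{k-1}(k-j)\,\dist(y_{j-1},y_j).
\]

\begin{definition}[Guide]
A guide for $s$ is a chain $x$ from $s$ together with trees $T_0,\ldots,T_{k-1}$, where $T_i$ is rooted at $x_i$, such that:
\begin{enumerate}
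\item
For $1\le i\le k-1$, the node $x_{i-1}$ is in $T_i$ and $\depth_{T_i}(x_{i-1})=\dist(x_{i-1},x_i)$.
\item
For $0\le i\le k-1$, every node $t$ with $\alpha\cdot\dist(s,t)<\tau_{i+1}(x)$ is in $T_i$ and satisfies $\depth_{T_i}(t)\le\tau_i(x)+\dist(s,t)$.
\end{enumerate}
\end{definition}

The scheme has two parts.
In Section~\ref{sec:find} we find guides for all nodes, using a family of trees in which every node appears only $\Ot(n^{1/k}/\eps)$ times.
In Section~\ref{sec:route} we show that a guide is enough to route with stretch $2\alpha+1=4k-5+\eps$.
Section~\ref{sec:time} bounds the space and the construction time.

%==========================================================================
\subsection{Finding Guides}
\label{sec:find}

The guides are found in phases.
A phase receives the set $S$ of nodes that have no guide yet, which we call {\em sources}, and finds guides for at least half of them.
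We first describe a phase and then analyze it.
Let $m=|S|$ and $b=m^{1/k}$, and let $A_j$ and $r_j$ be as in Lemma~\ref{lem:sample}.
Note that $r_j(v)\le r_h(v)$ for $j\le h$.

\paragraph{The stops.}
A {\em configuration} is a sequence $F=(F_1,\ldots,F_{k-1})$ with $A_j\subseteq F_j\subseteq V$.
The nodes of $F_j$ are the {\em stops} of level $j$.
Let $c_F(s)$ be the least cost of a chain $y$ from $s$ with $y_j\in F_j$ for all $j\ge1$, and let
\[
\Psi(F)=\sum_{j=1}^{k-1}\sum_{v\in F_j}b^j\,r_j(v)+\sum_{s\in S}c_F(s).
\]
We call $b^jr_j(v)$ the {\em price} of $v$ at level $j$; the nodes of $A_j$ have price zero.
Fix a configuration $F$ that minimizes $\Psi$, and write $c(s)=c_F(s)$.

\paragraph{The chains.}
Set $\Phi_{k-1}(u)=0$ for all $u\in V$.
For $j=k-1,\ldots,1$ and $u\in V$, let
\[
\Phi_{j-1}(u)=\min_{v\in F_j}\bigl\{(k-j)\,\dist(u,v)+\Phi_j(v)\bigr\},
\]
and let $\nxt_j(u)$ be the first $v$ that attains the minimum.
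The chain of a source $s$ is given by $x_0(s)=s$ and $x_j(s)=\nxt_j(x_{j-1}(s))$.
Its cost is $\Phi_0(s)=c(s)$, and we write $\tau_j(s)$ for its arrival times.

For $1\le j\le i\le k-1$ and $v\in F_j$, let $\anc_{j,i}(v)$ be the result of applying $\nxt_{j+1},\ldots,\nxt_i$ to $v$ in this order, with $\anc_{i,i}(v)=v$.
Thus $\anc_{j,i}(x_j(s))=x_i(s)$.
A source $s$ is {\em regular} if $r_j(s)\le2\tau_j(s)$ for all $1\le j\le k-1$.

\paragraph{The sources that are served.}
For $0\le i\le k-1$ and $t\in V$, let
\[
N_i(t)=\{s\in S\mid \alpha\cdot\dist(s,t)<\tau_{i+1}(s)\}.
\]
These are the sources whose $i$'th tree must contain $t$.
For $0\le i\le k-2$, $t\in V$ and $s\in S$, let
\[
\key_{i,t}(s)=c(s)-\tau_{i+1}(s)+(k-2)\,\dist(s,t).
\]
Scan all the sources in nondecreasing order of $\key_{i,t}$, and let $L_i(t)$ consist of the first $B$ distinct nodes $x_i(s)$ that appear, or of all of them if there are fewer.
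Let $U_i(t)$ be the set of regular sources $s\in N_i(t)$ with $x_i(s)\notin L_i(t)$.

For each $0\le i\le k-2$ we build a set $Z_i$ of rejected sources, initially empty.
As long as some node $t$ has $|U_i(t)\setminus Z_i|\ge B$, we {\em assign} the sources of $U_i(t)\setminus Z_i$ to $t$ and add them to $Z_i$.
The sources {\em served} by the phase are the regular sources that belong to no $Z_i$.
Denote their set by $S'$.

\paragraph{The trees.}
For $0\le i\le k-1$ and $t\in V$, let $R_i(t)=\{x_i(s)\mid s\in S'\cap N_i(t)\}$.
For every node $w$ of the form $x_i(s)$ with $s\in S'$, let
\[
V_i(w)=\{w\}\;\cup\;\{u\in V\mid w\in R_i(u)\}\;\cup\;\{u\in V\mid \anc_{j,i}(\nxt_j(u))=w\mbox{ for some }1\le j\le i\}.
\]
Let $T_i(w)$ be a shortest path tree, rooted at $w$, of the component of $w$ in the subgraph induced by $V_i(w)$.
A source $s\in S'$ receives its chain and the trees $T_i(x_i(s))$ for $0\le i\le k-1$.

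\medskip
This completes the description of a phase.
We begin its analysis by bounding the number of stops.

\begin{claim}
\label{clm:size}
Every $v\in F_j\setminus A_j$ equals $x_j(s)$ for at least $b^j/(2k)$ sources $s$.
Consequently $|F_j\setminus A_j|\le2km/b^j$ and $|F_j|\le26k^2m\log n/b^j$.
\end{claim}
\begin{proof}
Suppose that fewer than $b^j/(2k)$ sources have $x_j(s)=v$, and let $r=r_j(v)>0$.
Remove $v$ from $F_j$, and in the chains of these sources replace $x_j(s)$ by the node of $A_j$ nearest to $v$.
In each such chain the $j$'th arrival time grows by at most $r$ and every later one by at most $2r$, so the cost grows by at most $(2k-3)r$.
We save the price $b^jr$.
Hence $\Psi$ drops by at least $3b^jr/(2k)$, a contradiction.
The bounds on the sizes follow from the first statement and Lemma~\ref{lem:sample}.
\end{proof}

\begin{claim}
\label{clm:regular}
At most $m/4$ sources are not regular.
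\end{claim}
\begin{proof}
Suppose that $r_j(s)>2\tau_j(s)$, and let $v=x_j(s)$.
Since $\dist(s,v)\le\tau_j(s)$, we have
\[
r_j(v)\ge r_j(s)-\dist(s,v)>\dist(s,v).
\]
In particular $v\in F_j\setminus A_j$.
By Lemma~\ref{lem:sample}, each such $v$ accounts for at most $b^j/(8k^2)$ sources.
By Claim~\ref{clm:size}, level $j$ therefore accounts for at most $m/(4k)$ sources.
\end{proof}

The next lemma says that a small number of new stops cannot noticeably help a large number of sources.

\begin{lemma}
\label{lem:stable}
Let $1\le h\le k-1$ and $Q_1,\ldots,Q_h\subseteq V$.
Let $Z$ be a set of regular sources.
Suppose that every $s\in Z$ has $\tau_h(s)>0$ and has a chain $y(s)$ from $s$ such that $y_j(s)\in Q_j$ for $1\le j\le h$, $y_j(s)\in F_j$ for $j>h$, and
\[
\cost(y(s))\le c(s)-\gamma\,\tau_h(s).
\]
Then $|Z|\le M\sum_{j=1}^h b^j|Q_j|$.
\end{lemma}
\begin{proof}
We first show that the new stops of a source are not too expensive.
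Fix $s\in Z$, and write $y=y(s)$ and $r=r_h(s)$.
Let $z$ be the chain obtained from $y$ by replacing each of $y_1,\ldots,y_h$ by the node of $A_h$ nearest to $s$.
The sets $A_j$ are nested, so $z_j\in F_j$ for all $j\ge1$, and hence $c(s)\le\cost(z)$.
We have $\tau_j(z)=r$ for $1\le j\le h$, and by the triangle inequality $\tau_j(z)\le2r+\tau_j(y)$ for $h<j\le k-1$.
Thus
\[
\sum_{j=1}^{k-1}\tau_j(y)\le c(s)\le 2kr+\sum_{j=h+1}^{k-1}\tau_j(y),
\]
which gives $\sum_{j=1}^h\tau_j(y)\le2kr$.
For $j\le h$ we have $r_j(y_j)\le\tau_j(y)+r_j(s)\le\tau_j(y)+r$.
Since $s$ is regular, it follows that
\begin{equation}
\label{eq:price}
\sum_{j=1}^h r_j(y_j(s))\le3kr\le6k\,\tau_h(s).
\end{equation}

Now prune $Z$ as follows.
As long as there are $j\le h$ and $v\in Q_j$ such that the number of remaining sources with $y_j(s)=v$ is positive but smaller than $Mb^j$, delete these sources.
Each pair $(j,v)$ causes a deletion at most once.
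So if the lemma is false, a nonempty set $Z'$ remains.

For all $s\in Z'$ and $1\le j\le h$, add $y_j(s)$ to $F_j$.
A stop added at level $j$ is used by at least $Mb^j$ sources of $Z'$.
Dividing its price among them and using (\ref{eq:price}), the total added price is at most
\[
\frac1M\sum_{s\in Z'}\sum_{j=1}^h r_j(y_j(s))\le\frac{6k}{M}\sum_{s\in Z'}\tau_h(s)=\frac{\gamma}{2}\sum_{s\in Z'}\tau_h(s).
\]
The cost of every $s\in Z'$ drops by at least $\gamma\tau_h(s)$, and the cost of no source grows.
Hence $\Psi$ drops by at least $\frac{\gamma}{2}\sum_{s\in Z'}\tau_h(s)>0$, a contradiction.
\end{proof}

We now come to the main step.
A rejected source can walk to the node it was assigned to, and from there join a chain whose first stops have been promoted by one level.

\begin{lemma}
\label{lem:rejected}
For every $0\le i\le k-2$ we have $|Z_i|\le m/(4k)$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:stable} with $h=i+1$ and $Z=Z_i$.
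Let $Q_1$ be the set of nodes to which the sources of $Z_i$ were assigned.
Then $|Q_1|\le m/B$.
For $t\in Q_1$ the set $U_i(t)$ is nonempty, so $|L_i(t)|=B$.

Let $H$ contain each node of $V$ independently with probability $p=2\log n/B$, and for $1\le j\le i$ let
\[
Q_{j+1}=\{v\in F_j\mid\anc_{j,i}(v)\in H\}.
\]
The probability that $H$ misses $L_i(t)$ for some $t\in Q_1$ is at most $n(1-p)^B\le1/n\le1/4$.
By Claim~\ref{clm:size}, the expectation of $\sum_{j=1}^ib^{j+1}|Q_{j+1}|$ is at most $26k^3pbm\log n$.
By Markov's inequality, the sum exceeds twice this bound with probability at most $1/2$.
So with probability at least $1/4$, the set $H$ meets $L_i(t)$ for every $t\in Q_1$ and
\begin{equation}
\label{eq:few}
\sum_{j=1}^{i+1}b^j|Q_j|\le\frac{bm}{B}+\frac{104k^3bm\log^2 n}{B}\le\frac{105k^3bm\log^2 n}{B}\le\frac{m}{4kM}.
\end{equation}
Fix such a set $H$.

Consider a source $s\in Z_i$ that was assigned to $t$, and pick $w\in H\cap L_i(t)$.
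Since $x_i(s)\notin L_i(t)$, the node $w$ appeared in the scan before $s$ was reached.
Hence there is a source $s'$ with $x_i(s')=w$ and $\key_{i,t}(s')\le\key_{i,t}(s)$.
Define the chain
\[
y=\bigl(s,\;t,\;x_1(s'),\ldots,x_i(s'),\;x_{i+2}(s'),\ldots,x_{k-1}(s')\bigr).
\]
That is, $y_1=t$, the first $i$ stops of $s'$ move up by one level, the stop $x_{i+1}(s')$ is skipped, and the later stops keep their levels.
Then $y_j\in Q_j$ for $1\le j\le i+1$, and $y_j\in F_j$ for $j>i+1$.

Let $d=\dist(s,t)$ and $d'=\dist(s',t)$.
We have $\tau_1(y)=d$, and by the triangle inequality
\[
\tau_j(y)\le
\begin{cases}
d+d'+\tau_{j-1}(s') & \mbox{for } 2\le j\le i+1,\\
d+d'+\tau_{j}(s') & \mbox{for } i+2\le j\le k-1.
\end{cases}
\]
Each of $\tau_1(s'),\ldots,\tau_{k-1}(s')$ appears here exactly once, except for $\tau_{i+1}(s')$, which does not appear.
Summing over $j$,
\begin{eqnarray*}
\cost(y)&\le&(k-1)d+(k-2)d'+c(s')-\tau_{i+1}(s')\\
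&=&(k-1)d+\key_{i,t}(s')\\
&\le&(k-1)d+\key_{i,t}(s)\\
&=&c(s)-\tau_{i+1}(s)+(2k-3)d.
\end{eqnarray*}
Since $s\in N_i(t)$, we have $\tau_{i+1}(s)>\alpha d\ge0$, and so $(2k-3)d\le(1-\gamma)\tau_{i+1}(s)$.
Therefore $\cost(y)\le c(s)-\gamma\tau_{i+1}(s)$.
The sources of $Z_i$ are regular, so Lemma~\ref{lem:stable} applies, and together with (\ref{eq:few}) it gives $|Z_i|\le m/(4k)$.
\end{proof}

To analyze the trees we need the usual closure property of Voronoi cells with additive weights.

\begin{claim}
\label{clm:voronoi}
If $v=\nxt_j(u)$ and $u'$ lies on a shortest path from $u$ to $v$, then $\nxt_j(u')=v$.
\end{claim}
\begin{proof}
Write $g(a,z)=(k-j)\dist(a,z)+\Phi_j(z)$.
For every $z\in F_j$, the triangle inequality gives
\[
g(u',z)-g(u',v)\ge g(u,z)-g(u,v)\ge0.
\]
So $v$ attains the minimum at $u'$.
Any $z$ that ties with $v$ at $u'$ also ties with it at $u$, and hence does not precede $v$ in the fixed order.
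\end{proof}

\begin{lemma}
\label{lem:phase}
A phase serves at least $m/2$ sources, and each served source receives a guide.
Every node belongs to at most $k(2B+k)$ trees of the phase.
\end{lemma}
\begin{proof}
Claim~\ref{clm:regular} and Lemma~\ref{lem:rejected} give $|S'|\ge m/2$.

Let $s\in S'$, $0\le i\le k-1$ and $w=x_i(s)$.
For $1\le j\le i$, every node $u$ on a shortest path from $x_{j-1}(s)$ to $x_j(s)$ has $\nxt_j(u)=x_j(s)$ by Claim~\ref{clm:voronoi}, and so belongs to $V_i(w)$.
The case $j=i$ gives the first property of a guide.
Together, these paths form a walk of length $\tau_i(s)$ from $s$ to $w$ inside $V_i(w)$.

Suppose now that $\alpha\cdot\dist(s,t)<\tau_{i+1}(s)$.
Every node $u$ on a shortest path from $s$ to $t$ has $s\in N_i(u)$.
Thus $w\in R_i(u)$, and $u\in V_i(w)$.
So $V_i(w)$ contains a walk of length $\tau_i(s)+\dist(s,t)$ from $w$ to $t$, which gives the second property.

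Finally, fix a node $u$.
For $i\le k-2$, a source $s\in S'\cap N_i(u)$ either has $x_i(s)\in L_i(u)$ or is one of the fewer than $B$ sources of $U_i(u)\setminus Z_i$.
Hence $|R_i(u)|\le2B$.
For $i=k-1$, Claim~\ref{clm:size} gives $|R_i(u)|\le|F_{k-1}|\le26k^2b\log n\le B$.
So at each level $i$, the node $u$ belongs to at most $1+2B+i\le2B+k$ of the sets $V_i(w)$.
\end{proof}

We start with $S=V$ and replace $S$ by $S\setminus S'$ after each phase.
After at most $\log n+1$ phases every node has a guide.

%==========================================================================
\subsection{Routing the Message given a Guide}
\label{sec:route}

Each tree is identified by its phase, its level and its root.
Sort the nodes of each tree by depth, and call the position of a node in this order its {\em rank}.
The tables contain the following.

For every tree that contains it, a node stores the identifier of the tree, the port to its parent, and its label from Lemma~\ref{lem:tree}.

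For every node $t$ of a tree, the root stores a {\em record} that holds the name, the rank and the label of $t$.

A node $s$ with guide $(x,T_0,\ldots,T_{k-1})$ stores the identifiers of these $k$ trees.
For $0\le i\le k-1$ it also stores the number $\rho_i$ of nodes of $T_i$ whose depth is at most $\tau_i(x)+\tau_{i+1}(x)/\alpha$.
Thus a node of $T_i$ has rank at most $\rho_i$ exactly when its depth is at most this threshold.
No distances are stored.

A message from $s$ to $t$ is sent by Procedure \route, shown in Figure~\ref{fig:route}.

\begin{figure}[ht]
\begin{center}
\framebox{\parbox{5.8in}{
{\tt algorithm} \route$(s,t)$
\begin{enumerate}
\item
Write in the header the name of $t$, the identifiers of the trees $T_0,\ldots,T_{k-1}$ of $s$, and the numbers $\rho_0,\ldots,\rho_{k-1}$.
\item
For $i=0,1,\ldots,k-1$ do:
\begin{enumerate}
\item
Follow the parent ports of $T_i$ up to its root.
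\item
If the root has a record of $t$ for $T_i$, with rank at most $\rho_i$, then copy the label of $t$ to the header, send the message to $t$ in $T_i$, and halt.
\end{enumerate}
\end{enumerate}
}}
\end{center}
\caption{\label{fig:route} Routing with a guide}
\end{figure}

\begin{lemma}
\label{lem:stretch}
Procedure \route\ delivers the message along a walk of length at most $(4k-5+\eps)\,\dist(s,t)$.
\end{lemma}
\begin{proof}
Let $d=\dist(s,t)$ and $\tau_i=\tau_i(x)$.
By the first property of a guide, step 2(a) is well defined, and after iteration $i$ of this step the message is at $x_i$ and has traveled a distance of $\tau_i$.

If $\alpha d<\tau_{i+1}$, then by the second property $t\in T_i$ and
\[
\depth_{T_i}(t)\le\tau_i+d\le\tau_i+\tau_{i+1}/\alpha,
\]
so the test in step 2(b) succeeds.
In particular it succeeds for $i=k-1$.

Let $i$ be the iteration in which the procedure halts.
Either $i=0$ or the test failed in iteration $i-1$, and in both cases $\tau_i\le\alpha d$.
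We claim that $\depth_{T_i}(t)\le\tau_i+d$.
If $\alpha d<\tau_{i+1}$, this is the second property of a guide.
Otherwise $\tau_{i+1}/\alpha\le d$, and it follows from the success of the test.
The length of the route is therefore at most
\[
2\tau_i+d\le(2\alpha+1)d=(4k-5+\eps)d.
\]
\end{proof}

%==========================================================================
\subsection{Running time and space}
\label{sec:time}

By Lemma~\ref{lem:phase}, over all phases each node belongs to
\[
O(kB\log n)=O(\eps^{-1}k^7n^{1/k}\log^3n)
\]
trees.
Each such membership takes $O(\log n)$ words at the node and $O(\log n)$ words at the root.
Every node stores $O(k)$ more words for its guide.
The total size is thus $O(\eps^{-1}k^7n^{1+1/k}\log^4n)$ words.
Only the records are unevenly distributed; the rest of every table has size $\Ot(n^{1/k}/\eps)$.
The header holds $O(k)$ words and one tree label, which is $O(\log n)$ words in all.

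We defined $F$ as a minimizer of $\Psi$, but used its minimality only in Claim~\ref{clm:size} and Lemma~\ref{lem:stable}, and both proofs exhibit an explicit improvement.
So $F$ can be found by local search.
Assume that the weights are integers between $1$ and $W$.
Sample the sets $A_j$ until they satisfy Lemma~\ref{lem:sample}, and start with $F_j=A_j$ for all $j$.
Initially $\Psi\le kn^2W$.
In each iteration, compute the chains and the sets $Z_i$ of the current configuration, and do the following.

If some $v\in F_j\setminus A_j$ equals $x_j(s)$ for fewer than $b^j/(2k)$ sources, remove it from $F_j$.
By the proof of Claim~\ref{clm:size}, $\Psi$ drops by at least $3/(2k)$.

Otherwise the conclusions of Claims~\ref{clm:size} and~\ref{clm:regular} hold.
If $|Z_i|>m/(4k)$ for some $i$, sample $H$ as in Lemma~\ref{lem:rejected} until it has the two required properties, which takes at most four trials in expectation.
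Then prune $Z_i$ and add the new stops as in Lemma~\ref{lem:stable}.
Since a positive arrival time is at least $1$, $\Psi$ drops by at least $\gamma/2$.

If neither case applies, the conclusion of Lemma~\ref{lem:rejected} holds as well, and with it Lemma~\ref{lem:phase}, so we stop.
As $\Psi\ge0$, there are $O(k^2n^2W/\eps)$ iterations, and each takes expected polynomial time.
Together with Lemma~\ref{lem:stretch}, this proves Theorem~\ref{thm:main}.

%==========================================================================
\section{Lower Bound for Rendezvous Schemes}
\label{sec:lower}

In this section the names are $1,\ldots,n$, and they are given to the nodes by an arbitrary bijection.

\begin{definition}[Rendezvous Scheme]
A rendezvous scheme for $G$ first fixes, for every node $s$ and every name $\nu$, a walk $P(s,\nu)$ that starts at $s$.
The walk may be random.
The names are then given out, and for every node $t$ the scheme chooses a set $R(t)$ of nodes that hold a record of $t$, with $t\in R(t)$.
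A message from $s$ to the node $t$ named $\nu$ follows $P(s,\nu)$ up to some node of $R(t)$, and continues from there to $t$.
The number of records of the scheme is the maximum of $\sum_t|R(t)|$ over all ways of giving out the names.
\end{definition}

The walk may depend on the name, for example through a hash function, and the message need not stop at the first record that it meets.
We do not charge for the tables needed to follow the walks or to reach $t$.
The scheme of Theorem~\ref{thm:main} has this form, with $R(t)$ consisting of $t$ and the roots of the trees that contain $t$.

Fix $k\ge1$ and $\sigma<4k-1$.
Choose $\eta>0$ with $\sigma(1+\eta)<4k-1$, and let $\delta=1-\sigma(1+\eta)/(4k-1)$.
For a large integer $q$, set
\[
\lambda=\lceil4(k+1)\log q\rceil,\qquad g=\lceil32k\lambda/\delta\rceil,\qquad D=4g^2q,\qquad N=3kg^2D^{k-1},
\]
and let $n=(2q+1)N$.
Then $q=\Theta(n^{1/k}/\log^2n)$, where the constants depend on $k$ and $\sigma$.
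For large $q$ we have $n\le q^{k+1}$, and hence $2^{-\lambda}\le n^{-4}$.

\begin{claim}
\label{clm:graph}
For large $q$ there is an unweighted bipartite graph $G_0$, with $N$ nodes called hubs on one side and $qN$ nodes called sources on the other, such that:
\begin{enumerate}
\item
Every source has at least $g/2$ neighbors.
\item
For every hub $h$ and node $w\ne h$, at most $\lambda$ neighbors of $h$ are within distance $2k-2$ of $w$ in $G_0-h$.
\item
For every source $s$ and node $w\ne s$, at most $\lambda$ neighbors of $s$ are within distance $2k-1$ of $w$ in $G_0-s$.
\end{enumerate}
\end{claim}
\begin{proof}
Join each source to each hub independently with probability $g/N$.
By Chernoff bounds, with probability $1-o(1)$ every source has degree between $g/2$ and $2g$, and every hub has degree at most $2gq$.
In that case, every node has at most $kD^{k-1}$ sources within distance $2k-2$, and at most $2gkD^{k-1}$ hubs within distance $2k-1$.
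Both numbers are at most $N/g$.

Fix $h$ and $w$, and let $X$ be the set of sources within distance $2k-2$ of $w$ in $G_0-h$.
This set is independent of the edges at $h$.
So the probability that $|X|\le N/g$ and that $h$ has at least $\lambda$ neighbors in $X$ is at most
\[
\binom{N/g}{\lambda}\Bigl(\frac gN\Bigr)^{\lambda}\le\frac1{\lambda!}\le2^{-\lambda}\le n^{-4}.
\]
A union bound over the pairs $(h,w)$ gives the second property with probability $1-o(1)$.
The third follows in the same way.
\end{proof}

Let $G$ be obtained from $G_0$ by giving its edges weight $1$, joining its components by edges of weight $4k$, and attaching $q$ new leaves to every hub by edges of weight $\eta$.
The graph $G$ has $n$ nodes.
The {\em projection} of a node or a walk is obtained by replacing every leaf by its hub.
A walk of length less than $4k-1$ in $G$ projects to a walk with at most $4k-2$ edges in $G_0$.

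Consider a walk $P$ from a source $s$, and let $P'$ be the projection of its longest prefix of length less than $4k-1$.
Call a hub $h$ adjacent to $s$ in $G_0$ {\em lucky} for $P$ if it is within distance $2k-1$, in $G_0-s$, of some node of $P'$ other than $s$.
In particular, $h$ is lucky if it lies on $P'$.
By the third property of $G_0$, at most $4k\lambda$ hubs are lucky for $P$.

\begin{claim}
\label{clm:near}
Let $h$ be a hub adjacent to $s$ in $G_0$ that is not lucky for $P$, and let $t$ be a leaf of $h$.
Suppose that a route of length less than $4k-1$ follows $P$ up to a node with projection $w$, and then continues to $t$.
Then $w\ne h$, and $s$ is within distance $2k-2$ of $w$ in $G_0-h$.
\end{claim}
\begin{proof}
The projection of the first part of the route is a prefix of $P'$, so it avoids $h$.
In particular $w\ne h$.
Suppose that the distance between $s$ and $w$ in $G_0-h$ is at least $2k-1$.
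Then $w\ne s$, and the first part projects to at least $2k-1$ edges.
Hence the second part, cut at its first visit to $h$, projects to a walk from $w$ to $h$ with at most $2k-1$ edges.
This walk does not visit $s$, for otherwise it would join $w$ to $s$ in $G_0-h$ by at most $2k-2$ edges.
So $h$ is lucky for $P$, a contradiction.
\end{proof}

\par\noindent{\bf Proof of Theorem~\ref{thm:lower}:~}
Consider a rendezvous scheme for $G$ with expected stretch $\sigma$, and fix a name $\nu$.
Say that a source $s$ is {\em hard} for a hub $h$ if they are adjacent in $G_0$ and $h$ is lucky for $P(s,\nu)$ with probability less than $\delta$.
Let $e(h,\nu)$ be the number of sources that are hard for $h$.
For each source, at most $4k\lambda/\delta\le g/8$ hubs are lucky with probability at least $\delta$.
So every source is hard for at least $g/4$ hubs, and
\[
\sum_h e(h,\nu)\ge qNg/4.
\]

Suppose that the name $\nu$ is given to a leaf $t$ of $h$, and let $s$ be hard for $h$.
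Since $\dist(s,t)\le1+\eta$, Markov's inequality shows that the route from $s$ to $t$ is shorter than $4k-1$ with probability at least $\delta$.
Hence in some outcome the route is shorter than $4k-1$ and $h$ is not lucky.
By Claim~\ref{clm:near}, some node of $R(t)$ has a projection $w\ne h$ that is within distance $2k-2$ of $s$ in $G_0-h$.
By the second property of $G_0$, one node of $R(t)$ can play this role for at most $\lambda$ sources.
Therefore $|R(t)|\ge e(h,\nu)/\lambda$.

Now give out the names uniformly at random.
Every hub has $q$ leaves, and the name of each leaf is uniformly distributed.
The expected number of records is thus at least
\[
q\cdot\frac1n\sum_{\nu}\sum_h\frac{e(h,\nu)}{\lambda}\;\ge\;\frac{q^2Ng}{4\lambda}\;\ge\; q^2N\;\ge\;\frac{qn}{3}\;=\;\Omega\Bigl(\frac{n^{1+1/k}}{\log^2n}\Bigr).
\]
Some way of giving out the names attains at least this expectation.
\hfill\rule{4pt}{8pt}

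\end{document}
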